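# Laver ultrafilters: the exact generic existence number, and non-existence in random extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Horvath and Özalp introduced Laver ultrafilters and bounded their generic existence number. We determine it in ZFC: $\mathfrak{ge}(\mathrm{Laver})=\max\{\mathrm{cov}(\mathcal M),\mathrm{non}(\mathcal{NA})\}$. We also prove that there are no Laver ultrafilters after adding at least $\aleph_2$ random reals to an arbitrary model of ZFC. These results settle two of their three open problems. For the remaining one, we construct under CH a hereditarily rapid, countable closed ultrafilter that is not Laver.

## 1. Introduction

All ultrafilters are non-principal. An ultrafilter $\mathcal U$ on a countable set $X$ is **Laver** if, for every sequence $(c_n)$ of functions on $X$ with finite ranges, some $Y\in\mathcal U$ satisfies $|c_n[Y]|\le n+1$ for all $n$. Horvath and Özalp [HO] proved that this holds exactly when the forcing $\mathbb L_{\mathcal U}$ has the Laver property. See [GNR] for an independent characterisation for co-ideals.

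An ultrafilter $\mathcal U$ on $\omega$ is:

- **rapid** if every strictly increasing $f\in\omega^\omega$ has a *witness* in $\mathcal U$, that is, a set $A$ with $|A\cap f(n)|\le n$ for all $n$;
- **hereditarily rapid** if all its non-principal images are rapid;
- **measure zero** (respectively **countable closed**) if for every $F:\omega\to2^\omega$ there is $Y\in\mathcal U$ such that $F[Y]$ has null (respectively countable) closure.

Rapid P-points are Laver, and Laver ultrafilters are hereditarily rapid and measure zero [HO, §3].

For $A\subseteq2^\omega$ put $\mathrm{lev}_A(n)=|\{x{\restriction}n:x\in A\}|$. Let $\mathbb Q\subseteq 2^\omega$ be the set of eventually zero sequences. Let $\mathcal H$ be the set of non-decreasing unbounded $f\in\omega^\omega$ with $f(n)\le n$ for all $n$. For $f\in\mathcal H$ put
$$\mathcal I_f=\{A\subseteq\mathbb Q:\mathrm{lev}_A=o(f)\}.$$
Following [BF], $\mathfrak{ge}(\mathcal I)$ is the least size of a filter base $\mathcal F\subseteq\mathcal I^+$ such that every member of $\mathcal I$ has finite intersection with some member of $\mathcal F$. Put
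$$\mathfrak{ge}(\mathrm{Laver})=\min_{f\in\mathcal H}\mathfrak{ge}(\mathcal I_f).$$
This cardinal equals $\mathfrak c$ exactly when Laver ultrafilters *exist generically*, meaning that every filter base of size $<\mathfrak c$ extends to one [HO, Fact 4.5].

### Previous results

Write $\mathcal M$, $\mathcal{NA}$ and $\mathcal{SN}$ for the ideals of meagre, null-additive and strong measure zero sets, and $\mathcal E$ for the σ-ideal generated by the closed null sets. The best previous bounds are [HO, Corollary 4.13]:
$$\max\{\mathrm{cov}(\mathcal M),\mathrm{non}(\mathcal{NA})\}\le\mathfrak{ge}(\mathrm{Laver})\le\min\bigl\{\mathrm{non}(\mathcal{SN}),\max\{\mathrm{non}(\mathcal E),\mathfrak d\}\bigr\}.\tag{1}$$
By forcing $\mathrm{non}(\mathcal{NA})=\mathfrak c$, Horvath and Özalp obtained a model without P-points in which Laver ultrafilters exist generically.

In the random model, obtained by adding $\aleph_2$ random reals to a model of CH, there are no selective ultrafilters (Kunen [K1]). There are rapid ultrafilters, and there are P-points (Dow and Guzmán [DG]). Laver ultrafilters do not exist generically there [HO, Corollary 4.14].

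The paper [HO] ends with three problems.

1. Does MA imply that there is a hereditarily rapid, countable closed ultrafilter that is not Laver?
2. Can the first inequality in (1) be strict?
3. Do Laver ultrafilters exist in the random model?

### New results

**Theorem A.** $\mathfrak{ge}(\mathrm{Laver})=\max\{\mathrm{cov}(\mathcal M),\mathrm{non}(\mathcal{NA})\}$. Hence Laver ultrafilters exist generically if and only if $\mathrm{cov}(\mathcal M)=\mathfrak c$ or $\mathrm{non}(\mathcal{NA})=\mathfrak c$.

The *upper box dimension* of a nonempty $A\subseteq2^\omega$ is $\limsup_n\frac1n\log_2\mathrm{lev}_A(n)$.

**Theorem B.** Add $\kappa\ge\aleph_2$ random reals to any model of ZFC. In the extension, for every ultrafilter $\mathcal U$ on $\omega$ there is $F:\omega\to2^\omega$ such that $F[Y]$ has upper box dimension $1$ for every $Y\in\mathcal U$. In particular, there are no Laver ultrafilters.

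**Theorem C.** Let $\kappa$ be uncountable, and suppose the ground model satisfies $\kappa>\mathfrak d$ or $\mathfrak b>\aleph_1$. After adding $\kappa$ random reals, no ultrafilter is both rapid and measure zero.

**Theorem D.** Under CH there is a hereditarily rapid, countable closed ultrafilter that is not Laver.

Theorem A answers Problem 2 negatively. Theorems B and C each answer Problem 3 negatively, and each strengthens Kunen's theorem. The bound $\aleph_2$ in Theorem B is optimal, since adding $\aleph_1$ random reals preserves CH. Theorem D answers Problem 1 under CH only. We do not decide it under MA + ¬CH.

## 2. The generic existence number

We use two classical characterisations, for infinite cardinals $\kappa$.

**(F1)** (Bartoszyński, Miller; see [BJ, §2.4].) $\kappa<\mathrm{cov}(\mathcal M)$ if and only if for every $Z\subseteq\omega^\omega$ of size $\le\kappa$ some $u\in\omega^\omega$ agrees infinitely often with each $z\in Z$.

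**(F2)** (Pawlikowski [P]; see [HO, Lemma 4.8] for this form.) Fix $h\in\omega^\omega$ tending to infinity. Then $\kappa<\mathrm{non}(\mathcal{NA})$ if and only if the following holds. For all finite sets $b(n)$ and every $Z\subseteq\prod_nb(n)$ of size $\le\kappa$, there are $S(n)\subseteq b(n)$ with $|S(n)|\le h(n)$ such that each $z\in Z$ has $z(n)\in S(n)$ for almost all $n$.

**Lemma 2.1.** Let $\omega\le\kappa<\mathfrak{ge}(\mathrm{Laver})$. Let $X$ be countably infinite, and let $\mathcal F$ be a family of at most $\kappa$ subsets of $X$ with the finite intersection property. Let $c_n$ $(n\in\omega)$ be functions on $X$ with finite ranges. Then some $Y\subseteq X$ meets every member of $\mathcal F$ and satisfies $|c_n[Y]|\le n+1$ for all $n$.

*Proof.* We may assume that $\mathcal F$ is closed under finite intersections. Enumerate $X=\{x_n:n\in\omega\}$. Define an injection $e_0:X\to2^\omega$ by concatenating blocks. The $n$-th block of $e_0(x)$ has a positive length independent of $x$, and it codes $c_n(x)$ and whether $x=x_n$. Let $l_n$ be the total length of blocks $0,\dots,n$.

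We move the range into $\mathbb Q$, as in [HO, Lemma 4.2]. Given $x$ and $j$, let $x'$ be the first element of $X$ with $e_0(x'){\restriction}j=e_0(x){\restriction}j$. Put $e(x)(j)=0$ if $e_0(x)(j)=e_0(x')(j)$, and $e(x)(j)=1$ otherwise. For large $j$ we have $x'=x$, so $e(x)\in\mathbb Q$. By induction on $j$,
$$e(x){\restriction}j=e(y){\restriction}j\iff e_0(x){\restriction}j=e_0(y){\restriction}j.$$
Thus $e(x){\restriction}l_n$ determines $c_n(x)$.

Let $f(m)=|\{n\ge1:l_n\le m\}|$. Then $f\in\mathcal H$ and $f(l_n)=n$. Some $I\in\mathcal I_f$ meets $e[A]$ for every $A\in\mathcal F$. Indeed, if some $e[A]$ belongs to $\mathcal I_f$, take that set. Otherwise use $\kappa<\mathfrak{ge}(\mathcal I_f)$.

Put $Y_0=e^{-1}[I]$. There is $n_0$ such that $|c_n[Y_0]|\le\mathrm{lev}_I(l_n)\le n$ for all $n\ge n_0$. Split $Y_0$ into finitely many pieces on which all $c_n$ with $n<n_0$ are constant. Since $\mathcal F$ is closed under finite intersections, one piece meets every member of $\mathcal F$. Let $Y$ be that piece. ∎

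The next proposition is the main step. Putting a dominating family into the filter base is in the spirit of Brendle's work on measure zero ultrafilters [Br].

**Proposition 2.2.** If $\mathfrak d\le\kappa<\mathfrak{ge}(\mathrm{Laver})$, then $\kappa<\mathrm{non}(\mathcal{NA})$.

*Proof.* Let $Z\subseteq\prod_nb(n)$ have size $\le\kappa$, where each $b(n)$ is finite. Fix $D\subseteq\omega^\omega$ of size $\mathfrak d$ such that every function is dominated everywhere by a member of $D$. Let
$$X=\Bigl\{(k,l,t):k,l\in\omega,\ t\subseteq\prod_{i<l}b(i),\ |t|\le k\Bigr\}.$$
For $z\in Z$ and $g\in D$ put
$$A_{z,g}=\{(k,l,t)\in X:z{\restriction}l\in t\text{ and }l>g(k)\}.$$
These sets have the finite intersection property. Given $k$ pairs $(z_i,g_i)$, take $l>\max_ig_i(k)$ and $t=\{z_i{\restriction}l:i<k\}$.

Define
$$c_n(k,l,t)=\begin{cases}\{\sigma(n):\sigma\in t\}&\text{if }k\le n<l,\\ \varnothing&\text{otherwise.}\end{cases}$$
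Every value of $c_n$ is a subset of $b(n)$ of size at most $n$. Take $Y$ from Lemma 2.1 and put $S(n)=\bigcup c_n[Y]$. Then $|S(n)|\le n(n+1)$.

Suppose that some $z\in Z$ has $z(n)\notin S(n)$ for infinitely many $n$. Let $g_0(k)$ be the least such $n\ge k$. Choose $g\in D$ with $g\ge g_0$, and choose $(k,l,t)\in Y\cap A_{z,g}$. For $n=g_0(k)$ we have $k\le n<l$, so
$$z(n)\in c_n(k,l,t)\subseteq S(n).$$
This contradicts the choice of $n$. Now (F2), with $h(n)=(n+1)^2$, gives the conclusion. ∎

The other case is essentially an argument of Canjar [C]; compare [HO, Proposition 4.12].

**Proposition 2.3.** If $\omega\le\kappa<\min\{\mathfrak d,\mathfrak{ge}(\mathrm{Laver})\}$, then $\kappa<\mathrm{cov}(\mathcal M)$.

*Proof.* Let $Z\subseteq\omega^\omega$ have size $\le\kappa$. Partition $\omega$ into intervals $J_n$ with $|J_n|=(n+1)^2$. Since $\kappa<\mathfrak d$, there is $b\in\omega^\omega$ such that for every nonempty finite $a\subseteq Z$,
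$$b(n)>\max\{z(i):z\in a,\ i\in J_n\}\quad\text{for infinitely many }n.$$
Let $X$ consist of the pairs $(n,t)$ where $t$ is a set of at most $n$ functions from $J_n$ to $b(n)$. By the choice of $b$, the sets
$$A_{z,k}=\{(n,t)\in X:n\ge k,\ z{\restriction}J_n\in t\}\qquad(z\in Z,\ k\in\omega)$$
have the finite intersection property.

Put $c_m(n,t)=t$ if $m=n$, and $c_m(n,t)=\varnothing$ otherwise. Take $Y$ from Lemma 2.1 and let $S(n)=\bigcup c_n[Y]$. For each $z\in Z$ we have $z{\restriction}J_n\in S(n)$ infinitely often.

Since $|S(n)|\le n(n+1)<|J_n|$, we can define $u{\restriction}J_n$ so that it agrees with each member of $S(n)$ at some point. Then $u$ agrees infinitely often with every $z\in Z$. Apply (F1). ∎

**Proof of Theorem A.** Let $\kappa=\max\{\mathrm{cov}(\mathcal M),\mathrm{non}(\mathcal{NA})\}$, and suppose $\kappa<\mathfrak{ge}(\mathrm{Laver})$. If $\kappa\ge\mathfrak d$, Proposition 2.2 gives $\kappa<\mathrm{non}(\mathcal{NA})$. If $\kappa<\mathfrak d$, Proposition 2.3 gives $\kappa<\mathrm{cov}(\mathcal M)$. Both are impossible, so $\mathfrak{ge}(\mathrm{Laver})\le\kappa$.

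The reverse inequality is [HO, Propositions 4.6 and 4.9]. We include a proof for completeness. Let $f\in\mathcal H$, and let $\mathcal F\subseteq\mathcal I_f^+$ be a filter base of size $<\kappa$. We need $I\in\mathcal I_f$ having infinite intersection with every member of $\mathcal F$.

By compactness, the members of $\mathcal F$ have a common accumulation point $\eta\in2^\omega$. Choose a non-decreasing unbounded $h\ge1$ with $h^2=o(f)$, and put
$$N_k=\{q\in\mathbb Q\setminus\{\eta\}:q{\restriction}n=\eta{\restriction}n\text{ whenever }h(n)\le k\}.$$
These sets decrease and have empty intersection. The range of any sequence in $\prod_kN_k$ has level function at most $h+1$. For each $A\in\mathcal F$ choose $q^A\in\prod_k(A\cap N_k)$.

If $|\mathcal F|<\mathrm{cov}(\mathcal M)$, then (F1) gives $q\in\prod_kN_k$ agreeing infinitely often with each $q^A$. Let $I$ be its range.

If $|\mathcal F|<\mathrm{non}(\mathcal{NA})$, apply (F2) with width $h$ to the functions
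$$z_A(n)=\{q^A_k{\restriction}n:k\in\omega\}\in[2^n]^{\le h(n)+1}.$$
With the resulting $S$, let
$$I=\Bigl\{q\in\mathbb Q:\forall n\ \ q{\restriction}n\in\{\eta{\restriction}n\}\cup\bigcup S(n)\Bigr\}.$$
Then $\mathrm{lev}_I\le1+h(h+1)$, so $I\in\mathcal I_f$. If $z_A(n)\in S(n)$ for all $n>n_0$, then $q^A_k\in I$ for all $k\ge h(n_0)$. Hence $I\cap A$ is infinite. ∎

It follows that the method of [HO] for obtaining generic existence without P-points is the only possible one.

**Corollary 2.4.** If there are no P-points, then Laver ultrafilters exist generically if and only if $\mathrm{non}(\mathcal{NA})=\mathfrak c$.

*Proof.* P-points exist generically when $\mathfrak d=\mathfrak c$ [Ke]. So the hypothesis gives $\mathrm{cov}(\mathcal M)\le\mathfrak d<\mathfrak c$. ∎

**Remark.** The new upper bound can be strictly below both old ones at once. By [GJS, Theorem 0.16], it is consistent that $\mathfrak d=\mathrm{non}(\mathcal{SN})=\mathfrak c=\aleph_2$ and no real is Cohen over $L$. Then $\mathrm{cov}(\mathcal M)=\aleph_1$, so $\mathfrak{ge}(\mathrm{Laver})=\aleph_1$ by Proposition 2.3. The right side of (1) is $\aleph_2$.

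## 3. Random extensions

Adding $\kappa$ random reals means forcing with the measure algebra of $2^\kappa$. Let $g\in2^\kappa$ be the generic point over $V$. We use the following standard facts [K2, BJ].

- The forcing is ccc, and every function in $\omega^\omega\cap V[g]$ is dominated by one in $V$.
- Every subset of $\omega$ in $V[g]$ is $\varphi(g{\restriction}J)$ for some countable $J\subseteq\kappa$ in $V$ and some Borel map $\varphi:2^J\to\mathcal P(\omega)$ coded in $V$.
- For such $J$, the point $g{\restriction}J$ avoids every null Borel set coded in $V$.
- If $L\subseteq\kappa$ is countably infinite and in $V$, then $g{\restriction}L$ is random over $V[g{\restriction}(\kappa\setminus L)]$.

Call $A\subseteq2^\omega$ **$m$-thin**, for an integer $m\ge1$, if
$$\mathrm{lev}_A(n)\le m\,2^{(1-1/m)n}\quad\text{for all }n.$$
Every set of upper box dimension less than $1$ is $m$-thin for some $m$.

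In the next lemma the set $Y$ may depend arbitrarily on the points $r_k$.

**Lemma 3.1.** Let $r_k$ $(k\in\omega)$ be independent, uniformly distributed random elements of $2^\omega$. Let $Y$ be a random subset of $\omega$ on the same probability space, such that $\{r_k:k\in Y\}$ is always $m$-thin. Put $p_k=\Pr(k\in Y)$. Then $\sum_kp_k^{4m}<\infty$.

*Proof.* Let $K\subseteq\omega$ have finite size $N\ge1$, and choose $n$ with $N\le2^n<2N$. For a binary string $s$ of length $n$, let $N_s=|\{k\in K:r_k{\restriction}n=s\}|$. Counting ordered pairs gives
$$\mathbb E\sum_sN_s^2=N+N(N-1)2^{-n}\le2N.$$
The set $T=\{r_k{\restriction}n:k\in Y\}$ has size at most $2mN^{1-1/m}$. By Cauchy–Schwarz,
$$|Y\cap K|^2\le\Bigl(\sum_{s\in T}N_s\Bigr)^2\le2mN^{1-1/m}\sum_sN_s^2.$$
Therefore
$$\Bigl(\sum_{k\in K}p_k\Bigr)^2\le\mathbb E\bigl(|Y\cap K|^2\bigr)\le4mN^{2-1/m}.$$
It follows that $\min_{k\in K}p_k^{4m}\le(4m)^{2m}N^{-2}$.

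Thus, if finitely many terms $p_k^{4m}$ are listed in non-increasing order, the $N$-th is at most $(4m)^{2m}N^{-2}$. So the partial sums are bounded. ∎

To prove Theorem B, we find $4m$ sets in the ultrafilter that satisfy Lemma 3.1 and are conditionally independent. Their intersection is then finite.

**Proof of Theorem B.** In $V$, choose pairwise disjoint countably infinite sets $L_\alpha\subseteq\kappa$ for $\alpha<\omega_2$, and identify each with $\omega\times\omega$. For a binary function $w$ whose domain includes $L_\alpha$, let $r^\alpha_k(w)\in2^\omega$ be the $k$-th column of $w{\restriction}L_\alpha$. In $V[g]$, put $F_\alpha(k)=r^\alpha_k(g)$.

Let $\mathcal U\in V[g]$ be an ultrafilter, and suppose that no $F_\alpha$ is as required. Then there are $m\ge1$, a set $S\subseteq\omega_2$ of size $\aleph_2$, and sets $Y_\alpha\in\mathcal U$ for $\alpha\in S$, such that each $F_\alpha[Y_\alpha]$ is $m$-thin.

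Write $Y_\alpha=\varphi_\alpha(g{\restriction}J_\alpha)$, where $J_\alpha\supseteq L_\alpha$ is countable in $V$ and $\varphi_\alpha$ is a Borel map coded in $V$. Redefine $\varphi_\alpha(w)$ to be $\varnothing$ whenever $\{r^\alpha_k(w):k\in\varphi_\alpha(w)\}$ is not $m$-thin. This is a Borel modification coded in $V$, and it does not change the value at $g{\restriction}J_\alpha$.

*Step 1: a finite free set.* For $\alpha\in S$, the set $E_\alpha=\{\beta:L_\beta\cap J_\alpha\ne\varnothing\}$ is countable and contains $\alpha$. Put $q=4m$. We use the usual free set argument.

Recursively choose $S_0,\dots,S_{q-1}\subseteq S$ of size $\aleph_1$ so that $S_j$ is disjoint from $E_\alpha$ for all $\alpha\in\bigcup_{i<j}S_i$. Then choose, by downward recursion on $i$,
$$\alpha_i\in S_i\setminus\bigcup_{j>i}E_{\alpha_j}.$$
The $\alpha_i$ are distinct, and
$$L_{\alpha_i}\cap J_{\alpha_j}=\varnothing\qquad(i\ne j).\tag{2}$$

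*Step 2: conditional independence.* The finite sequence of indices $\alpha_i$, supports $J_{\alpha_i}$ and codes for $\varphi_{\alpha_i}$ belongs to $V$. Work in $V$. Put
$$J=\bigcup_{i<q}J_{\alpha_i},\qquad R=J\setminus\bigcup_{i<q}L_{\alpha_i}.$$
By (2), $\varphi_{\alpha_i}$ depends only on the coordinates in $R\cup L_{\alpha_i}$.

Fix $v\in2^R$, and extend it to $w\in2^J$ by choosing the remaining coordinates at random. The random sets $Z_i=\varphi_{\alpha_i}(w{\restriction}J_{\alpha_i})$ are then independent. Lemma 3.1 applies to each $Z_i$, with the points $r^{\alpha_i}_k(w)$. Writing $p_{i,k}=\Pr(k\in Z_i)$, we get
$$\mathbb E\Bigl|\bigcap_{i<q}Z_i\Bigr|=\sum_k\prod_{i<q}p_{i,k}\le\sum_{i<q}\sum_kp_{i,k}^{\,q}<\infty.$$
So for each $v$ the intersection is almost surely finite. By Fubini's theorem, the Borel set
$$\Bigl\{w\in2^J:\bigcap_{i<q}\varphi_{\alpha_i}(w{\restriction}J_{\alpha_i})\text{ is infinite}\Bigr\}$$
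is null. The point $g{\restriction}J$ avoids it, so $\bigcap_{i<q}Y_{\alpha_i}$ is finite. This set belongs to $\mathcal U$, a contradiction.

Finally, if $\mathcal U$ were Laver, then for any $F$ the functions $c_n(k)=F(k){\restriction}n$ would give $Y\in\mathcal U$ with $\mathrm{lev}_{F[Y]}(n)\le n+1$. Such an image has dimension $0$. ∎

The next proof follows the reflection and Borel–Cantelli pattern of Kunen's argument.

**Proof of Theorem C.** Suppose that $\mathcal U\in V[g]$ is rapid and measure zero. In $V$, choose pairwise disjoint countably infinite sets $L_\alpha\subseteq\kappa$ for $\alpha<\kappa$. Put $W_\alpha=V[g{\restriction}(\kappa\setminus L_\alpha)]$. Each subset of $\omega$ in $V[g]$ has countable support, so it belongs to all but countably many $W_\alpha$.

*Claim. For some $\alpha$, every strictly increasing function has a witness in $\mathcal U\cap W_\alpha$.*

Suppose first that $\kappa>\mathfrak d^V$. Take an everywhere dominating family of strictly increasing functions in $V$ of size $\mathfrak d^V$. It remains dominating in $V[g]$. Choose a witness in $\mathcal U$ for each member. Some $W_\alpha$ contains all these witnesses.

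Suppose instead that $\mathfrak b^V>\aleph_1$. Then $\mathfrak b>\aleph_1$ in $V[g]$ as well. Indeed, by the ccc and bounding, any $\aleph_1$ new functions are dominated by members of a ground-model family of size $\aleph_1$.

If the claim fails, choose for each $\alpha<\omega_1$ a strictly increasing $f_\alpha$ with no witness in $\mathcal U\cap W_\alpha$. Let $f$ be strictly increasing and eventually dominate each $f_\alpha$, and let $A\in\mathcal U$ witness $f$. Then $A\in W_\alpha$ for some $\alpha<\omega_1$, and a tail of $A$ witnesses $f_\alpha$. This contradiction proves the claim.

Fix such an $\alpha$, and write $W=W_\alpha$ and $L=L_\alpha\cong\omega\times\omega$. Let $r_k$ be the $k$-th column of $g{\restriction}L$. Choose $Y\in\mathcal U$ such that the closure $C$ of $\{r_k:k\in Y\}$ is null.

Work in $W$ with the measure algebra of $2^L$. Write $\mu$ for its measure and $\lambda$ for the uniform measure on $2^\omega$. Let $\dot C$ be a name for $C$ that is forced to be closed and null. Put $p_k=\mu(\|\dot r_k\in\dot C\|)$.

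We show that $p_k\to0$. Let $\varepsilon>0$. Every closed null set is contained in a clopen set of measure $<\varepsilon$. So there are finitely many disjoint conditions $b_i$, of total measure $>1-\varepsilon$, and clopen sets $O_i$ with $\lambda(O_i)<\varepsilon$, such that $b_i\Vdash\dot C\subseteq O_i$. Approximating $b_i$ by sets depending on finitely many coordinates shows that
$$\lim_k\mu(b_i\wedge\|\dot r_k\in O_i\|)=\mu(b_i)\lambda(O_i).$$
Hence $\limsup_kp_k\le2\varepsilon$.

Choose a strictly increasing $f$ with $p_k\le2^{-n}$ for all $k\ge f(n)$. By the claim, $f$ has a witness $A\in\mathcal U\cap W$, and then $\sum_{k\in A}p_k\le2$. By the Borel–Cantelli lemma in $W$, it is forced that $\dot r_k\in\dot C$ for only finitely many $k\in A$. Thus $A\cap Y$ is finite, a contradiction. ∎

Neither "rapid" nor "measure zero" can be omitted from Theorem C. The random model contains rapid ultrafilters, and it contains P-points [DG], which are measure zero.

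We also get a counterpart to the model of [HO] without P-points.

**Corollary 3.2.** It is consistent, with $\mathfrak c$ arbitrarily large, that P-points exist generically and rapid ultrafilters exist, while there are no Laver ultrafilters.

*Proof.* Add $\aleph_2$ random reals to a model of MA with $\mathfrak c\ge\aleph_2$. The value of $\mathfrak c$ and the equality $\mathfrak b=\mathfrak d=\mathfrak c$ are preserved, so P-points exist generically [Ke]. By bounding, any ultrafilter extending a ground-model rapid ultrafilter is rapid. Apply Theorem B. ∎

## 4. A hereditarily rapid, countable closed, non-Laver ultrafilter

Assume CH. Partition $\omega$ into intervals $I_n$ with $|I_n|=2^n$. Call $A\subseteq\omega$ *wide* if $\sup_n|A\cap I_n|/(n+1)=\infty$.

If a wide set is split into two pieces, one piece is wide. Every decreasing sequence of wide sets $A_j$ has a wide pseudo-intersection, namely $\bigcup_j(A_j\cap I_{n_j})$ for suitable $n_j$. So the usual recursion of length $\omega_1$ gives a P-point $p$ all of whose members are wide. Fix it.

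A **$k$-tree** is a nonempty tree $T\subseteq\omega^{\le k}$ such that $\{a:t^\frown a\in T\}\in p$ for every $t\in T$ of length less than $k$. Write $T_i$ for its $i$-th level. The top levels of the $k$-trees generate the Fubini power $p^k$ on $\omega^k$, where $p^0$ is the trivial filter on a one-point set.

Our ultrafilter will live on the countable set
$$X=\{y\in[\omega]^{<\omega}:|y\cap I_n|\le1\text{ for all }n\}.$$
Call $Y\subseteq X$ **$k$-large** if
$$\{s\in\omega^k:\exists y\in Y\ \ \mathrm{ran}(s)\subseteq y\}\in p^k.$$
Equivalently, there are a $k$-tree $T$ and a map $e:T_k\to Y$ with $\mathrm{ran}(s)\subseteq e(s)$ for all $s\in T_k$. Call $Y$ **large** if it is $k$-large for every $k$.

The following properties are immediate.

- $X$ is large, and every $(k+1)$-large set is $k$-large.
- If $Y\cup Y'$ is $k$-large, then $Y$ or $Y'$ is $k$-large. Hence the same holds for large sets.
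- If $Y$ is $1$-large, then $\bigcup Y\in p$. In particular, $Y$ is infinite.
- (*Diagonalisation.*) Let $Y_0\supseteq Y_1\supseteq\cdots$, let $K\subseteq\omega$ be infinite, and let $Z_k\subseteq Y_k$ be $k$-large for $k\in K$. Then $\bigcup_{k\in K}Z_k$ has large intersection with every $Y_j$.

**Lemma 4.1.** Let $Y_0\supseteq Y_1\supseteq\cdots$ be large, and let $F:X\to2^\omega$. There is $Z\subseteq X$ such that every $Z\cap Y_j$ is large and $F[Z]$ has countable closure.

*Proof.* We use the following observation, in which $[s]$ is the basic clopen set determined by $s$.

(∗) Suppose $(\eta_a)_{a\in A}$ converges to $\eta$, where $A\subseteq\omega$ is infinite, and each $C_a\subseteq[\eta_a{\restriction}a]$ has countable closure. Then $\bigcup_aC_a$ has countable closure, since that closure is contained in $\{\eta\}\cup\bigcup_a\overline{C_a}$.

First we check the standard fact that every $G:\omega^k\to2^\omega$ maps some member of $p^k$ to a set with countable closure. The case $k=0$ is trivial. Given $G$ on $\omega^{k+1}$, let $\eta_a$ be the $p^k$-limit of $s\mapsto G(a^\frown s)$. By induction, choose $D_a\in p^k$ whose image under this map has countable closure and lies in $[\eta_a{\restriction}a]$. Since $p$ is a P-point, $(\eta_a)$ converges along some $A\in p$. By (∗), the set $\{a^\frown s:a\in A,\ s\in D_a\}$ works.

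Now let $e_k$ witness that $Y_k$ is $k$-large, and let $\zeta_k$ be the $p^k$-limit of $F\circ e_k$. Choose $E_k\in p^k$ inside the domain of $e_k$ such that $F[e_k[E_k]]$ has countable closure and lies in $[\zeta_k{\restriction}k]$. The set $Z_k=e_k[E_k]$ is $k$-large. Choose an infinite $K$ along which $(\zeta_k)$ converges. Then $Z=\bigcup_{k\in K}Z_k$ works, by (∗) and diagonalisation. ∎

A *weight* is a function $w:\omega\to(0,1]$ tending to $0$. Write $w(B)=\sum_{j\in B}w(j)$. The key point is that a map into $\omega$ can be given a small image at the cost of one dimension.

**Lemma 4.2.** Let $Y$ be $(k+1)$-large, let $\pi:X\to\omega$, let $w$ be a weight, and let $\varepsilon>0$. There is a $k$-large $Z\subseteq Y$ such that $\pi$ is constant on $Z$ or $w(\pi[Z])<\varepsilon$.

*Proof.* Let $T$ and $e:T_{k+1}\to Y$ witness that $Y$ is $(k+1)$-large. Let $i\le k+1$ be least such that, after shrinking $T$ to a smaller $(k+1)$-tree, $\pi(e(s))$ depends only on $s{\restriction}i$. Shrink $T$ accordingly and write $\pi(e(s))=\gamma(s{\restriction}i)$. If $i=0$, take $Z=e[T_{k+1}]$.

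Suppose $i>0$. Consider the nodes $t\in T_{i-1}$ for which $a\mapsto\gamma(t^\frown a)$ is constant on a member of $p$. If they formed a set in $p^{i-1}$, we could shrink $T$ to make $\pi(e(s))$ depend only on $s{\restriction}(i-1)$, contrary to minimality. So we may shrink $T$ until there are no such nodes.

For each $t\in T_{i-1}$, the function $a\mapsto\gamma(t^\frown a)$ now takes infinitely many values. Hence we can choose $a_t$ with $t^\frown a_t\in T$ so that
$$\sum_{t\in T_{i-1}}w(\gamma(t^\frown a_t))<\varepsilon.$$
Put
$$Z=\{e(t^\frown a_t{}^\frown u):t\in T_{i-1},\ t^\frown a_t{}^\frown u\in T_{k+1}\}.$$
Then $w(\pi[Z])<\varepsilon$. The corresponding sequences $t^\frown u$ form the top level of a $k$-tree, and $\mathrm{ran}(t^\frown u)\subseteq e(t^\frown a_t{}^\frown u)$. So $Z$ is $k$-large. ∎

**Lemma 4.3.** Let $Y_0\supseteq Y_1\supseteq\cdots$ be large, let $\pi:X\to\omega$, and let $w$ be a weight. There is $Z\subseteq X$ such that every $Z\cap Y_j$ is large and $w(\pi[Z])<\infty$.

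*Proof.* Apply Lemma 4.2 to $Y_k$ with $\varepsilon=2^{-k}$, obtaining a $k$-large set $Z_k$. If $w(\pi[Z_k])<2^{-k}$ for infinitely many $k$, let $K$ be the set of these $k$.

Otherwise $\pi$ has a constant value $v_k$ on $Z_k$ for almost all $k$. Choose an infinite set $K$ of such $k$ on which either $v_k$ is constant or $\sum_{k\in K}w(v_k)<\infty$.

In every case $Z=\bigcup_{k\in K}Z_k$ works. ∎

**Proof of Theorem D.** By CH, list in order type $\omega_1$ all subsets $A\subseteq X$, all maps $F:X\to2^\omega$, and all pairs $(\pi,w)$ as above. We build an increasing chain of countably generated filters of large sets, starting with $\{X\}$ and taking unions at limit stages.

At a successor stage, let $(Y_j)$ be a decreasing base of the current filter. If the task is a set $A$, then one of $A$ and $X\setminus A$ has large intersection with every $Y_j$, and we add that set. If the task is $F$ or $(\pi,w)$, we add the set $Z$ given by Lemma 4.1 or Lemma 4.3.

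The union $\mathcal U$ is an ultrafilter of large sets, so it is non-principal. It is countable closed by construction.

*$\mathcal U$ is hereditarily rapid.* Let $\pi(\mathcal U)$ be a non-principal image, and let $f$ be strictly increasing. Define the weight $w(j)=1/(n+1)$, where $n$ is least with $j<f(n)$. Some $B\in\pi(\mathcal U)$ has finite weight. After removing finitely many points we may assume $w(B)<1$. Every $j<f(n)$ has weight at least $1/(n+1)$, so $|B\cap f(n)|\le n$ for all $n$.

*$\mathcal U$ is not Laver.* Let $c_n(y)=y\cap I_n$. Suppose $Y\subseteq X$ satisfies $|c_n[Y]|\le n+1$ for all $n$. Each value of $c_n$ has at most one element, so $|(\bigcup Y)\cap I_n|\le n+1$ for all $n$. Thus $\bigcup Y$ is not wide and does not belong to $p$. Hence $Y$ is not $1$-large, and $Y\notin\mathcal U$. ∎
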